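\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Flabby quantizations, direct summands and $K$-groups]
{Flabby strict deformation quantizations, direct summands and $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem that flabby strict deformation
quantizations can change $K$-groups. It uses a shift of sequences to add
an arbitrary separable $C^*$-algebra to the fibres as a direct summand.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

A quantization of a Poisson manifold turns functions into operators
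depending on a parameter $\hbar$, in such a way that commutators recover
the Poisson bracket to first order as $\hbar\to 0$. Rieffel
\cite{Rieffel89, Rieffel98} made this precise by means of continuous
fields of $C^*$-algebras, for which see \cite[Chapter 10]{Dixmier}. We
use his definition in the form given in \cite[Definition 1.1]{Li}. Here
$C_{\infty}(M)$ denotes the continuous complex functions on $M$ that
vanish at infinity, and $C^{\infty}_c(M)$ the smooth ones of compact
support.

\begin{definition} \label{sdq:def}
A \emph{strict deformation quantization} of a Poisson manifold $M$
consists of a dense $*$-subalgebra $A\subseteq C_{\infty}(M)$ with
$\{A,A\}\subseteq A$, a closed set $I\subseteq\R$ having $0$ as an
accumulation point, a continuous field $(\cA_{\hbar})_{\hbar\in I}$ of
$C^*$-algebras, and linear maps $\pi_{\hbar}:A\to\cA_{\hbar}$, subject to
the following conditions.
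\begin{enumerate}
\item The fibre $\cA_0$ is $C_{\infty}(M)$, and $\pi_0$ is the inclusion.
\item For each $f\in A$, $\hbar\mapsto\pi_{\hbar}(f)$ is a continuous
section.
\item For $f,g\in A$,
$\|[\pi_{\hbar}(f),\pi_{\hbar}(g)]/(i\hbar)-\pi_{\hbar}(\{f,g\})\|\to 0$
as $\hbar\to 0$.
\item Each $\pi_{\hbar}$ maps $A$ bijectively onto a dense $*$-subalgebra
of $\cA_{\hbar}$.
\end{enumerate}
It is called \emph{flabby} when $A$ contains $C^{\infty}_c(M)$.
\end{definition}

In many examples, among them the deformations by actions of $\R^d$
\cite{Rieffel93}, the $K$-groups of $\cA_{\hbar}$ do not depend on
$\hbar$. Rieffel gave a non-flabby example in which they do, and asked
whether flabbiness rules this out \cite[Question 18]{Rieffel98}. Shim
\cite{Shim} found a counterexample among orbifolds. Li then settled the
question for manifolds: \cite[Theorem 1.2]{Li} is the following statement
under the additional assumptions that $\dim M\ge 2$, that $n_0\ge n_1$ if
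$\dim M$ is even, and that $n_1\ge n_0$ if $\dim M$ is odd.

\begin{theorem} \label{main:theorem}
Let $M$ be a smooth manifold of positive dimension with the $0$ Poisson
bracket, and let $n_0,n_1\ge 0$ be integers. Then $M$ has a flabby strict
deformation quantization over $I=[0,1]$, with $A=C^{\infty}_c(M)$, for
which
\[
K_i(\cA_{\hbar})\cong K_i(C_{\infty}(M))\oplus\Z^{n_i}
\qquad (0<\hbar\le 1,\ i=0,1).
\]
\end{theorem}

Li's proof multiplies by smooth functions whose zero sets shrink to a
point, and identifies the resulting fibres with $C_{\infty}(M/Y)$ for a
compact nowhere dense set $Y$. Their $K$-groups are found from a
retraction and a split exact sequence, once $Y$ has been arranged to cut
out prescribed numbers of copies of $\R^m$ and $\R^s\times S^{m-s}$, where
$m=\dim M$.

The aim of this note is to show that none of this topology is needed. We
take the fibres to be $C_{\infty}(M)\oplus B$ with
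$B=\C^{n_0}\oplus C_{\infty}(\R)^{n_1}$, so that their $K$-groups are
evident, and we take $\pi_{\hbar}$ to be affine in $\hbar$, so that
continuity is evident. Only condition (4) remains, and it comes down to a
one-line recursion. From \cite{Li} we keep the idea of working in a
subfield of a constant commutative field, where (3) is automatic. The
recursion is a one-parameter form of the familiar isomorphism
$B^{\N}\cong B^{\N}\oplus B$ behind Hilbert's hotel and the Eilenberg
swindle.

After the proof we add two complements, on which it does not depend.
First, the method also applies to nonzero Poisson brackets
(Proposition~\ref{bracket:prop}). Second, while Li's maps $\pi_{\hbar}$
are bounded in the supremum norm, ours come from a choice of vector space
bases and need not be continuous in $f$. Neither the definition nor the
theorem asks for such continuity, but when $\dim M\ge 2$ one obtains it
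for the test function topology by using a derivative in place of the
shift (Proposition~\ref{continuous:prop}).

\section{Strict deformation quantizations with an extra summand}
\label{summand:sec}

The construction rests on a fact about vector spaces. For a vector space
$B$, write $B^{\N}$ for the space of \emph{all} sequences
$(b_0,b_1,\dots)$ in $B$, with no growth condition.

\begin{lemma} \label{shift:lemma}
Let $A$ and $B$ be vector spaces with $\dim B^{\N}\le\dim A$. There are
linear maps $S:A\to A$ and $E:A\to B$ such that, for every scalar
$t\neq 0$, the map
\[
A\to A\oplus B,\qquad a\mapsto(a+tSa,\ tEa),
\]
is bijective.
\end{lemma}

\begin{proof}
By the hypothesis we may identify $A$ with $W\oplus B^{\N}$ for some
vector space $W$. For $a=(w;b_0,b_1,\dots)$ put $Sa=(0;b_1,b_2,\dots)$ and
$Ea=b_0$. Then $a$ is mapped to a given element $((w';c_0,c_1,\dots),c)$
of $A\oplus B$ exactly when
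\[
w=w',\qquad b_0=c/t,\qquad b_{k+1}=(c_k-b_k)/t\quad(k\ge 0).
\]
This recursion has one and only one solution.
\end{proof}

\begin{proposition} \label{summand:prop}
Let $M$ be a smooth manifold of positive dimension with the $0$ Poisson
bracket, and let $B$ be a separable $C^*$-algebra. Then $M$ has a flabby
strict deformation quantization over $[0,1]$ with $A=C^{\infty}_c(M)$ and
$\cA_{\hbar}=C_{\infty}(M)\oplus B$ for $0<\hbar\le 1$.
\end{proposition}

\begin{proof}
Since $B$ is separable, it has at most $2^{\aleph_0}$ elements, and hence
so does $B^{\N}$. On the other hand, if $\chi\neq 0$ is a bump function
supported in a chart and $x$ is a coordinate of that chart, then the
functions $\chi e^{sx}\in A$, $s\in\R$, are linearly independent. Thus
$\dim B^{\N}\le 2^{\aleph_0}\le\dim A$. Take $S$ and $E$ from
Lemma~\ref{shift:lemma} and define
\[
\pi_{\hbar}(f)=(f+\hbar Sf,\ \hbar Ef)\in C_{\infty}(M)\oplus B
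\qquad(f\in A,\ 0\le\hbar\le 1). \tag{$*$}
\]
Put $\cA_0=C_{\infty}(M)\oplus 0$ and $\cA_{\hbar}=C_{\infty}(M)\oplus B$
for $\hbar>0$. These form a continuous subfield of the constant field with
fibre $C_{\infty}(M)\oplus B$: its continuous sections are the
norm-continuous maps $[0,1]\to C_{\infty}(M)\oplus B$ whose value at $0$
lies in $\cA_0$, and the sections $\hbar\mapsto(g,\hbar b)$ pass through
every point of every fibre.

Condition (1) is clear. Condition (2) holds because $\pi_{\hbar}(f)$ is
affine in $\hbar$ for each fixed $f$. Condition (3) holds because
$[\pi_{\hbar}(f),\pi_{\hbar}(g)]=(0,\hbar^2[Ef,Eg])$. Finally, for
$\hbar>0$ Lemma~\ref{shift:lemma} says that $\pi_{\hbar}$ is a bijection
onto $C^{\infty}_c(M)\oplus B$, which is a dense $*$-subalgebra of
$\cA_{\hbar}$. This gives (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
Apply Proposition~\ref{summand:prop} with
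$B=\C^{n_0}\oplus C_{\infty}(\R)^{n_1}$. The pair $(K_0,K_1)$ is $(\Z,0)$
for $\C$ and $(0,\Z)$ for $C_{\infty}(\R)$, and $K$-theory preserves
finite direct sums (see \cite{Wegge}). Hence
$K_i(\cA_{\hbar})\cong K_i(C_{\infty}(M))\oplus\Z^{n_i}$ for
$0<\hbar\le 1$ and $i=0,1$.
\end{proof}

Some authors also require $\pi_{\hbar}(f^*)=\pi_{\hbar}(f)^*$. To achieve
this, apply Lemma~\ref{shift:lemma} to the real spaces of self-adjoint
elements of $A$ and $B$, and extend $S$ and $E$ complex linearly.

We turn to the two complements. For a general bracket, it is enough to
let the shift enter at order $\hbar^2$, where condition (3) cannot detect
it.

\begin{proposition} \label{bracket:prop}
Let $\{\cA_{\hbar},\pi_{\hbar}\}_{\hbar\in I}$ be a flabby strict
deformation quantization of a Poisson manifold $M$ of positive dimension,
and let $B$ be a separable $C^*$-algebra. Then $M$ has another one, with
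the same $A$ and $I$, whose fibre at each $\hbar\neq 0$ is
$\cA_{\hbar}\oplus B$.
\end{proposition}

\begin{proof}
Flabbiness gives $\dim A\ge 2^{\aleph_0}$, so Lemma~\ref{shift:lemma}
applies as before. Take as continuous sections the pairs formed by a
continuous section of $(\cA_{\hbar})$ and a continuous map $I\to B$
vanishing at $0$, and set
\[
\pi'_{\hbar}(f)=(\pi_{\hbar}(f)+\hbar^2\pi_{\hbar}(Sf),\ \hbar^2Ef).
\]
Conditions (1) and (2) are inherited. By Lemma~\ref{shift:lemma} with
$t=\hbar^2$, the map $\pi'_{\hbar}$ is a bijection onto
$\pi_{\hbar}(A)\oplus B$ for $\hbar\neq 0$, which gives (4). Continuous
sections are bounded near $0$, so
$\pi'_{\hbar}(f)=(\pi_{\hbar}(f),0)+O(\hbar^2)$ for each $f$, and the
expression in (3) changes only by $O(\hbar)$.
\end{proof}

For example, the noncommutative $2$-tori form a flabby strict deformation
quantization of the symplectic torus \cite{Rieffel89}, with
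$K_0\cong\Z^2$ in every fibre \cite{Rieffel93}. Taking $B=\C$ gives one
with $K_0\cong\Z^3$ at every $\hbar\neq 0$.

Lastly, the recursion in Lemma~\ref{shift:lemma} is the one satisfied by
the derivatives at $0$ of a solution of $v+tv'=u$. Using the differential
equation itself removes the choice of bases.

\begin{proposition} \label{continuous:prop}
If $\dim M\ge 2$, the maps $\pi_{\hbar}$ in Theorem~\ref{main:theorem} can
be chosen continuous for the test function topology on $C^{\infty}_c(M)$.
\end{proposition}

\begin{proof}
Let $N$ be the disjoint union of $n_0$ points and $n_1$ circles, and mark
one point on each circle. Realize $B=\C^{n_0}\oplus C_{\infty}(\R)^{n_1}$
as the functions in $C(N)$ vanishing at the marked points, and let
$B^{\infty}$ be the dense $*$-subalgebra of smooth ones. Let $V$ be the
space of smooth functions $v$ on $[0,1]\times N$ with
$v(r,\cdot)\in B^{\infty}$ for all $r$.

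Being a disjoint union of arcs and annuli, $[0,1]\times N$ embeds in $M$.
Define $R:A\to V$ by restricting $f$ and then, on each annulus, replacing
$f(r,y)$ by $f(r,y)-f(r,p)$, where $p$ is the marked point. By Seeley's
theorem \cite{Seeley}, there is a continuous linear operator extending
smooth functions from a closed Euclidean half-space to the whole space.
Adapted charts and a finite partition of unity therefore give a continuous
linear extension operator $J:V\to A$. We have $RJ=\mathrm{id}_V$, so
$A=\ker R\oplus JV$.

Define $\pi_{\hbar}$ by $(*)$, using the continuous maps $S=J\partial_rR$
and $Ef=(Rf)(0,\cdot)$. For $w\in\ker R$ and $v\in V$,
\[
\pi_{\hbar}(w+Jv)=(w+J(v+\hbar\partial_rv),\ \hbar v(0,\cdot)).
\]
Given $\hbar>0$, $u\in V$ and $b\in B^{\infty}$, the equations
$v+\hbar\partial_rv=u$ and $\hbar v(0,\cdot)=b$ have the unique solution
\[
v(r,y)=\hbar^{-1}e^{-r/\hbar}
\Bigl(b(y)+\int_0^re^{s/\hbar}u(s,y)\,ds\Bigr),
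\]
which lies in $V$. Thus $\pi_{\hbar}$ is a bijection onto
$A\oplus B^{\infty}$, and (4) holds. The field, conditions (1)--(3) and
the $K$-groups are as before.
\end{proof}

\end{document}
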